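# Long-Time Large Deviations for Kinetic and Degenerate Mean-Field Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ weakly interacting diffusions observed over a time $T_N\to\infty$, and prove a large deviation principle (LDP) with speed $NT_N$ for the occupation measure of their empirical measure. The noise may be degenerate and may depend on the empirical measure, and the drift need not be a gradient. Previous lower bounds required a uniformly elliptic, measure-independent diffusion matrix. The rate function is given by a Donsker–Varadhan formula on the space of measures. We show that every optimal control is a feedback in the particle state and the current measure, which answers the feedback part of a question of Dupuis and Rousset. For the kinetic Langevin system with friction $\gamma$ and nonconvex potentials, the rate function is
$$\mathcal I(\Gamma)=\frac\gamma4\int\mathfrak f(\mu)\,\Gamma(d\mu)+\frac1{4\gamma}\mathcal D(\Gamma).$$
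Here $\mathfrak f$ is the relative Fisher information in velocity, and $\mathcal D(\Gamma)$ measures the failure of $\Gamma$ to be invariant under the Vlasov flow. We also prove an LDP for friction $\gamma_N\to0$, whose rate function is finite only on Vlasov-invariant measures. An example with harmonic confinement shows a transition from static to oscillating optimal fluctuations.

**Keywords:** large deviations; occupation measures; Vlasov–Fokker–Planck equation; degenerate diffusions; feedback stabilization; superposition principle.

**Mathematics Subject Classification (2020):** 60F10 (primary); 60K35, 35Q83, 82C31, 93E20 (secondary).

## 1. Introduction

A standard model for inertial particles with long-range interaction in a heat bath is the kinetic Langevin system
$$dX_i=Y_i\,dt,\qquad dY_i=F_{\mu^N_t}(X_i)\,dt-\gamma Y_i\,dt+\sqrt{2\gamma}\,dB_i,\qquad i=1,\dots,N.\tag{1.1}$$
The $B_i$ are independent Brownian motions in $\mathbb R^d$, $\mu^N_t$ is the empirical measure of the points $(X_i(t),Y_i(t))$, and
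$$F_\mu(x)=-\nabla V(x)-\int\nabla W(x-x')\,\mu(dx'\,dv').$$
On bounded time intervals, $\mu^N$ is approximated as $N\to\infty$ by a solution of the Vlasov–Fokker–Planck equation
$$\partial_t\mu+v\cdot\nabla_x\mu+F_\mu\cdot\nabla_v\mu=\gamma\,\nabla_v\cdot(v\mu+\nabla_v\mu).$$

We are interested in atypical behavior that persists for a long time. It is recorded by the occupation measure
$$\Gamma^N=\frac1{T_N}\int_0^{T_N}\delta_{\mu^N_t}\,dt,\tag{1.2}$$
where $T_N\to\infty$ at an arbitrary rate. The problem is to find the large deviations of $\Gamma^N$, for (1.1) and for more general systems with degenerate noise.

Each of the two limits is well understood separately. For fixed $N$, the question belongs to Donsker–Varadhan theory [10], and Wu [19] treated damped Hamiltonian systems. For a fixed horizon, the LDP as $N\to\infty$ goes back to Dawson and Gärtner [9]. Degenerate noise is covered in [6], and the structure of the kinetic action is studied in [11]. Simultaneous limits for exclusion processes and for small noise diffusions appear in [2, 3, 8].

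Two recent papers treat the simultaneous limit for mean-field diffusions. Budhiraja and Sullivan [7] consider overdamped gradient systems under a strong convexity condition. Their rate function is one quarter of the $\Gamma$-average of the free-energy dissipation. Dupuis and Rousset [12] allow any continuous drift on the torus. Their upper bound permits degenerate noise, but their lower bound needs a diffusion matrix that is Hölder continuous, uniformly elliptic and independent of the empirical measure. Neither paper covers (1.1).

Our first result removes both the ellipticity and the independence from the measure, on a noncompact state space. In their place we assume that a linear feedback, acting in the directions of the noise, can make two copies of the system contract. This assumption places no convexity or smallness restriction on the forces in (1.1). The limiting equation may have several equilibria or periodic orbits, and it may be ill posed.

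Our second result concerns optimal controls. In [12] the rate function is a minimum over control systems that may use auxiliary randomness, and Remark 2.11 there asks whether the minimum is attained by a function of the current measure and the particle state. We show that it is, and that no other control is optimal.

For (1.1) we then identify the rate function as the sum of a dissipative and a conservative term:
$$\mathcal I(\Gamma)=\frac\gamma4\int\mathfrak f\,d\Gamma+\frac1{4\gamma}\mathcal D(\Gamma).\tag{1.3}$$
Finite-dimensional versions of this splitting are due to Bodineau and Lefevere [5] and Ferré and Stoltz [14]. Unlike the rate function in [7], the functional (1.3) is not an average of the costs of holding individual profiles. It can be finite even when $\Gamma$-almost every profile has infinite holding cost; Section 8 gives an example. Formula (1.3) also suggests that, for weak friction, fluctuations concentrate on invariant measures of the Vlasov flow. Our last result proves this when $\gamma$, $N$ and $T$ vary together.

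We next outline the proofs. The upper bound uses exponential martingales built from cylinder functions of the empirical measure, in the spirit of [10, 13]. For the lower bound, Hilbert space duality produces a feedback for which $\Gamma$ is invariant. The superposition principle of Lacker, Shkolnikov and Zhang [17] then gives conditionally independent reference particles.

The feedback is only square integrable, so we do not apply it to the interacting system. Instead, each particle is made to track its own reference particle. This is a controlled version of the synchronous coupling in [18]. A large gain, as in the cheap control problem [16], absorbs the mismatch between the two diffusion coefficients. The resulting estimates are uniform in the horizon, and no regularization or ergodic decomposition of $\Gamma$ is needed.

Formula (1.3) is an orthogonality relation. Since the measures involved may have infinite entropy, we prove it with the Gaussian-regularized entropy used in [7], and control the commutator created by free transport.

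We note the limits of these results. We assume a Lipschitz diffusion coefficient and do not treat path-level occupation measures, so our theorem does not contain that of [12]. We do not decide the other part of their question, which asks whether the optimal measure-valued process can be taken Markovian. We also do not claim that our range of vanishing frictions is optimal.

### 1.1. Notation

For a Polish space $S$, $\mathcal P(S)$ is the space of probability measures on $S$ with the weak topology. For $\mu\in\mathcal P(\mathbb R^n)$, write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$ and $m_p(\mu)=\int|z|^p\,d\mu$. Let $\mathcal P_p=\{m_p<\infty\}$, and equip $\mathcal P_1$ with the Wasserstein distance $\mathcal W_1$.

Let $\mathcal X=\mathcal P(\mathcal P(\mathbb R^n))$. For $\Gamma\in\mathcal X$ set
$$M(\Gamma)=\int m_2\,d\Gamma,\qquad \hat\Gamma(d\mu\,dz)=\mu(dz)\,\Gamma(d\mu).$$
The inner product and norm of $L^2(\hat\Gamma)$ are $\langle\cdot,\cdot\rangle_\Gamma$ and $\|\cdot\|_\Gamma$. The sets $\mathcal K_L=\{M\le L\}$ are compact in $\mathcal X$. The positive constants $c,C$ may change from line to line and never depend on $N$ or on the horizon.

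## 2. Setting and Main Results

Fix $k\le n$ and an $n\times k$ matrix $G$. We study the system in $\mathbb R^n$ given by
$$dZ_i=b(Z_i,\mu^N_t)\,dt+\sqrt2\,G\sigma(Z_i,\mu^N_t)\,dB_i,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{Z_i(t)}.\tag{2.1}$$
The $B_i$ are independent $k$-dimensional Brownian motions, independent of the initial data. The drift has the form $b=a+Gf$. The maps $a,f,\sigma$ are defined on $\mathbb R^n\times\mathcal P_1$ and take values in $\mathbb R^n$, $\mathbb R^k$ and $\mathbb R^{k\times k}$ respectively.

**Assumption 2.1.** The maps $a$ and $\sigma$ are Lipschitz, and $\sigma,\sigma^{-1}$ are bounded. The map $f$ is continuous, with $|f(z,\mu)|\le C(1+|z|+m_1(\mu))$.

When $f=0$, equation (2.1) has Lipschitz coefficients. Girsanov's theorem therefore gives, in general, a weak solution that is unique in law.

**Assumption 2.2.** There are a symmetric positive definite matrix $P_0$ and a $k\times n$ matrix $K_0$ with the following property. If $Z,Z'$ are square integrable with laws $\mu,\mu'$, and $e=Z-Z'$, then
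$$\mathbb E\big[e\cdot P_0\big(a(Z,\mu)-a(Z',\mu')-GK_0e\big)\big]\le-\mathbb E|e|^2 .$$

**Assumption 2.3.**

(a) There is a nonnegative symmetric function $\ell\in C^2(\mathbb R^n\times\mathbb R^n)$, with bounded second derivatives, such that
$$\iint\nabla_z\ell(z,z')\cdot b(z,\mu)\,\mu(dz)\mu(dz')\le-c\,m_2(\mu)+C,\qquad\mu\in\mathcal P_2 .$$

(b) The initial data satisfy $\mathbb E\exp\{c\sum_i|Z_i(0)|^2\}\le e^{CN}$.

Part (b) holds for all deterministic initial data with $\sup_Nm_2(\mu^N_0)<\infty$.

**Remark 2.1.** Assumption 2.2 involves neither $f$ nor $\sigma$. Suppose that $a(z,\mu)=Az$ and that, for some $K_0$, all eigenvalues of $A-GK_0$ have negative real part. Then the assumption holds, with $P_0$ obtained from the Lyapunov equation. This covers elliptic systems, where $G=I$ and $A=0$. It also covers second-order systems, where
$$z=(x,v),\qquad Az=(v,0),\qquad Gw=(0,w),\qquad K_0z=x+v.\tag{2.2}$$
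In the latter case both the force and the noise may depend on $(x,v,\mu)$.

For (1.1) we use the following condition.

**Assumption 2.4.** The potentials $V,W\in C^\infty(\mathbb R^d)$ are bounded below and have bounded Hessians. The function $W$ is even, and
$$x\cdot\nabla V(x)\ge c|x|^2-C,\qquad x\cdot\nabla W(x)\ge-C(1+|x|).$$

System (1.1) has the form (2.1)–(2.2), with $f=F_\mu(x)-\gamma v$ and $\sigma=\sqrt\gamma\,I$. To check Assumption 2.3(a), take
$$2\ell(z,z')=\chi(z)+\chi(z')+W(x-x')+C,\qquad \chi=\tfrac12|v|^2+V(x)+\tfrac\gamma2x\cdot v+\tfrac{\gamma^2}4|x|^2 .$$
A direct computation, using that $\nabla W$ is odd, gives
$$2\iint\nabla_z\ell\cdot b\,d\mu\,d\mu=\frac\gamma2\int\big(x\cdot F_\mu-|v|^2\big)\,d\mu\le\gamma\big(-c\,m_2(\mu)+C\big),\tag{2.3}$$
with constants independent of $\gamma$.

### 2.1. Main Results

By a *rate function* we mean a map $I:\mathcal X\to[0,\infty]$ with compact sublevel sets. An LDP with speed $s_N$ consists of the bounds
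$$\limsup_N\frac1{s_N}\log\mathbb P(\Gamma^N\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad \liminf_N\frac1{s_N}\log\mathbb P(\Gamma^N\in\mathcal O)\ge-\inf_{\mathcal O}I$$
for closed sets $\mathcal C$ and open sets $\mathcal O$.

Let $\mathcal T$ be the linear space of functions
$$\Phi(\mu)=\phi(\langle\varphi_1,\mu\rangle,\dots,\langle\varphi_m,\mu\rangle),\qquad \phi\in C^\infty(\mathbb R^m),\quad\varphi_j\in C_c^\infty(\mathbb R^n).$$
With $L_\mu\varphi=b(\cdot,\mu)\cdot\nabla\varphi+\operatorname{tr}(G\sigma\sigma^{\mathsf T}G^{\mathsf T}\nabla^2\varphi)$, define
$$D\Phi(\mu,z)=\sum_j\partial_j\phi\,\nabla\varphi_j(z),\qquad \mathcal L\Phi(\mu)=\sum_j\partial_j\phi\,\langle L_\mu\varphi_j,\mu\rangle,\qquad g_\Phi=\sigma^{\mathsf T}G^{\mathsf T}D\Phi .$$
For $M(\Gamma)<\infty$ let
$$\mathcal I(\Gamma)=\sup_{\Phi\in\mathcal T}\Big\{-\int\mathcal L\Phi\,d\Gamma-\|g_\Phi\|_\Gamma^2\Big\},\tag{2.4}$$
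and put $\mathcal I(\Gamma)=\infty$ otherwise.

**Theorem 2.2.** *Suppose that Assumptions 2.1–2.3 hold and $T_N\to\infty$. Then $\{\Gamma^N\}$ satisfies an LDP on $\mathcal X$ with speed $NT_N$ and rate function $\mathcal I$.*

A *controlled system* on $[0,S]$ consists of a filtered probability space, a Brownian motion $B$, a $\sigma$-field $\mathcal G\subset\mathcal F_0$, a square integrable progressively measurable process $U$, and a continuous adapted process $Z$ satisfying
$$dZ=\big[b(Z,\mu_t)+G\sigma(Z,\mu_t)U_t\big]dt+\sqrt2\,G\sigma(Z,\mu_t)\,dB,\qquad \mu_t=\operatorname{Law}(Z_t\mid\mathcal G).\tag{2.5}$$
It *represents* $\Gamma$ if $\mu_0$ and $\mu_S$ have the same law and $S^{-1}\int_0^S\operatorname{Law}(\mu_t)\,dt=\Gamma$.

**Theorem 2.3.** *Suppose that Assumption 2.1 holds, $S>0$ and $M(\Gamma)<\infty$. Then $\mathcal I(\Gamma)<\infty$ if and only if some controlled system represents $\Gamma$. In that case there is $u_\Gamma\in L^2(\hat\Gamma)$ such that every such system satisfies*
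$$\frac1{4S}\mathbb E\int_0^S|U_t|^2dt=\mathcal I(\Gamma)+\frac1{4S}\mathbb E\int_0^S|U_t-u_\Gamma(\mu_t,Z_t)|^2dt .\tag{2.6}$$
*Moreover, one such system has $U_t=u_\Gamma(\mu_t,Z_t)$ and $\operatorname{Law}(\mu_t)=\Gamma$ for all $t$.*

We now specialize to (1.1). For $\mu\in\mathcal P(\mathbb R^{2d})$ let
$$\mathfrak f(\mu)=\sup_{\psi\in C_c^\infty(\mathbb R^{2d};\mathbb R^d)}\int\big(2v\cdot\psi-2\nabla_v\cdot\psi-|\psi|^2\big)\,d\mu .$$
This function is lower semicontinuous. For $\mu\in\mathcal P_2$, it is finite exactly when $\nabla_v\mu=s\mu$ in the sense of distributions for some $s\in L^2(\mu)$. It then equals $\int|v+s|^2d\mu$.

Let $\mathcal L_0$ be the operator $\mathcal L$ with $\gamma=0$, that is, the derivative along the Vlasov flow. Write $D_v\Phi$ for the velocity component of $D\Phi$, and set
$$\mathcal D(\Gamma)=\sup_{\Phi\in\mathcal T}\Big\{-2\int\mathcal L_0\Phi\,d\Gamma-\|D_v\Phi\|_\Gamma^2\Big\},$$
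with $\mathcal D(\Gamma)=\infty$ if $M(\Gamma)=\infty$. We call $\Gamma$ *Vlasov-invariant* if $\mathcal D(\Gamma)=0$. Equivalently, $M(\Gamma)<\infty$ and $\int\mathcal L_0\Phi\,d\Gamma=0$ for all $\Phi\in\mathcal T$.

**Theorem 2.4.** *For (1.1) with $\gamma>0$ and under Assumption 2.4, identity (1.3) holds for every $\Gamma\in\mathcal X$.*

Let $\pi_N$ be the Gibbs measure of (1.1). Its density is proportional to
$$\exp\Big\{-\sum_i\big(\tfrac12|v_i|^2+V(x_i)\big)-\frac1{2N}\sum_{i,j}W(x_i-x_j)\Big\}.$$

**Theorem 2.5.** *Suppose that Assumption 2.4 holds. Start (1.1) from $\pi_N$, with friction $\gamma_N$ such that*
$$\gamma_N\to0,\qquad N\gamma_N^2\to\infty,\qquad T_N\gamma_N^2\to\infty .$$
*Then $\{\Gamma^N\}$ satisfies an LDP with speed $N\gamma_NT_N$ and rate function*
$$\mathcal J(\Gamma)=\begin{cases}\frac14\int\mathfrak f\,d\Gamma&\text{if $\Gamma$ is Vlasov-invariant},\\ \infty&\text{otherwise.}\end{cases}$$

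Section 3 proves Theorem 2.3. Sections 4–6 prove Theorem 2.2, and Section 7 proves Theorems 2.4 and 2.5.

## 3. Variational Representation

Fix $\Gamma$ with $M(\Gamma)<\infty$. Since $|\mathcal L\Phi|\le C_\Phi(1+m_1)$, the integral in (2.4) is finite. We call $u\in L^2(\hat\Gamma;\mathbb R^k)$ *admissible* if
$$\int\mathcal L\Phi\,d\Gamma+\langle u,g_\Phi\rangle_\Gamma=0\qquad\text{for all }\Phi\in\mathcal T.\tag{3.1}$$

**Lemma 3.1.** *We have $\mathcal I(\Gamma)=\inf\{\frac14\|u\|_\Gamma^2:u\text{ admissible}\}$. If this is finite, the infimum is attained at an element $u_\Gamma$ of the closure $H$ of $\{g_\Phi:\Phi\in\mathcal T\}$ in $L^2(\hat\Gamma)$.*

*Proof.* If $u$ is admissible, then
$$\mathcal I(\Gamma)=\sup_{g\in H}\big\{\langle u,g\rangle_\Gamma-\|g\|_\Gamma^2\big\}\le\tfrac14\|u\|^2_\Gamma,$$
with equality when $u\in H$. Conversely, suppose that $\mathcal I(\Gamma)<\infty$. Optimizing (2.4) over multiples of $\Phi$ gives
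$$\Big|\int\mathcal L\Phi\,d\Gamma\Big|\le2\,\mathcal I(\Gamma)^{1/2}\|g_\Phi\|_\Gamma.$$
The Riesz theorem now yields an admissible $u_\Gamma\in H$. ∎

We use the following case of [17, Theorems 1.3 and 1.5], in which there is no common noise and the curve of laws is constant.

**Superposition principle.** *Let $\beta(z,\mu)$ and $\Sigma(z,\mu)$ be Borel, with $\beta\in L^2(\hat\Gamma)$ and $\Sigma$ bounded. Define $\mathcal L'$ in the same way as $\mathcal L$, using drift $\beta$ and diffusion coefficient $\sqrt2\Sigma$. Suppose that $\int\mathcal L'\Phi\,d\Gamma=0$ for all $\Phi\in\mathcal T$. Then on every interval $[0,S]$ there are a continuous process $(\mu_t)$ with $\operatorname{Law}(\mu_t)=\Gamma$ for all $t$, and a solution of*
$$dZ=\beta(Z,\mu_t)\,dt+\sqrt2\,\Sigma(Z,\mu_t)\,dB,\qquad \mu_t=\operatorname{Law}(Z_t\mid\mathcal G),\qquad\mathcal G=\sigma(\mu_r:r\le S).$$

The independence and compatibility assertions in [17, Theorem 1.3] show that $B$ remains a Brownian motion when $\mathcal G$ is added to $\mathcal F_0$. Taking $\beta=b+G\sigma u$ and $\Sigma=G\sigma$ gives the next statement.

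**Lemma 3.2.** *If $u$ is admissible, then for every $S$ there is a controlled system with $U_t=u(\mu_t,Z_t)$ and $\operatorname{Law}(\mu_t)=\Gamma$ for all $t\le S$.*

*Proof of Theorem 2.3.* If $\mathcal I(\Gamma)<\infty$, Lemmas 3.1 and 3.2 provide the system in the last assertion.

Now take any system representing $\Gamma$. Apply Itô's formula to $\varphi_j(Z_t)$ and condition on $\mathcal G$. This shows that $\langle\varphi_j,\mu_t\rangle$ is absolutely continuous, with derivative
$$\langle L_{\mu_t}\varphi_j,\mu_t\rangle+\mathbb E[\nabla\varphi_j(Z_t)\cdot G\sigma U_t\mid\mathcal G].$$
The chain rule and the equality $\mathbb E\Phi(\mu_S)=\mathbb E\Phi(\mu_0)$ give
$$\frac1S\mathbb E\int_0^SU_t\cdot g_\Phi(\mu_t,Z_t)\,dt=-\int\mathcal L\Phi\,d\Gamma .\tag{3.2}$$
The time-averaged law of $(\mu_t,Z_t)$ is $\hat\Gamma$. Hence (3.2) and Young's inequality imply $\mathcal I(\Gamma)<\infty$.

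The right side of (3.2) is then $\langle u_\Gamma,g_\Phi\rangle_\Gamma$. Letting $g_\Phi\to u_\Gamma$ in $H$ gives
$$\frac1S\mathbb E\int_0^SU_t\cdot u_\Gamma(\mu_t,Z_t)\,dt=\|u_\Gamma\|_\Gamma^2.$$
Expanding the square proves (2.6). ∎

**Remark 3.3.** This proof uses neither regularity nor invertibility of $\sigma$. After embedding $\mathbb T^d$ in $\mathbb R^{2d}$, it applies to arbitrary continuous coefficients on the torus. Up to normalization of the noise, the left side of (2.6) is the cost minimized in [12, Theorem 2.9]. Thus all minimizing controls there are also of feedback form.

## 4. Upper Bound

In Sections 4–6 we assume the hypotheses of Theorem 2.2. Let $\mathbb L_N$ be the generator of (2.1). For $\Psi\in C^2((\mathbb R^n)^N)$, the process
$$\exp\Big\{\Psi(Z(t))-\Psi(Z(0))-\int_0^t\big(e^{-\Psi}\mathbb L_Ne^{\Psi}\big)(Z(r))\,dr\Big\}\tag{4.1}$$
is a positive local martingale, and hence a supermartingale.

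### 4.1. Exponential tightness

**Lemma 4.1.** *For all $N$ and $T$,*
$$\mathbb E\exp\Big\{cN\int_0^Tm_2(\mu^N_t)\,dt\Big\}\le e^{CN(1+T)}.\tag{4.2}$$
*For (1.1) under Assumption 2.4, uniformly in $\gamma\in(0,1]$,*
$$\mathbb E\exp\Big\{cN\gamma\int_0^Tm_2(\mu^N_t)\,dt\Big\}\le e^{CN(1+\gamma T)}.\tag{4.3}$$

*Proof.* Let $\Lambda=N^{-1}\sum_{i,j}\ell(z_i,z_j)$. Then $0\le\Lambda\le CN(1+m_2(\mu^N))$, and
$$\nabla_{z_i}\Lambda=2\int\nabla_z\ell(z_i,z')\,\mu^N(dz').$$
The matrices $\nabla^2_{z_i}\Lambda$ are uniformly bounded, and $\sum_i|\nabla_{z_i}\Lambda|^2\le CN(1+m_2)$. Assumption 2.3(a) therefore gives
$$e^{-\lambda\Lambda}\mathbb L_Ne^{\lambda\Lambda}\le N\big[\lambda(-c\,m_2+C)+C\lambda^2(1+m_2)\big].$$
Choose $\lambda>0$ small and apply (4.1) conditionally on the initial data. Assumption 2.3(b) then yields (4.2).

For (1.1), the diffusion matrix and the bound (2.3) both carry a factor $\gamma$. So does the right side of the last display, which gives (4.3). ∎

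### 4.2. Completing the upper bound

The next lemma will be used at two different speeds.

**Lemma 4.2.** *Let $s_N\to\infty$, and suppose that $\mathbb E e^{cs_NM(\Gamma^N)}\le e^{Cs_N}$. Let $\mathcal H$ be a family of $\mathcal W_1$-continuous functions, each satisfying $|h|\le C_h(1+m_1)$ and*
$$\limsup_N\frac1{s_N}\log\mathbb E\exp\Big\{s_N\int h\,d\Gamma^N\Big\}\le0 .\tag{4.4}$$
*Set $I(\Gamma)=\sup_{h\in\mathcal H}\int h\,d\Gamma$ if $M(\Gamma)<\infty$, and $I(\Gamma)=\infty$ otherwise. Then $I$ is lower semicontinuous on each $\mathcal K_L$, and the large deviation upper bound holds with speed $s_N$ and function $I$.*

*Proof.* On the compact set $\{m_2\le R\}$, the weak and $\mathcal W_1$ topologies agree. The restriction of $h$ to this set therefore has a weakly continuous extension $h_R$ with $|h_R|\le C_h(1+\sqrt R)$. For $R\ge1$ and $\Gamma\in\mathcal K_L$,
$$\int|h-h_R|\,d\Gamma\le4C_hL/\sqrt R.$$
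Hence $\Gamma\mapsto\int h\,d\Gamma$ is continuous on $\mathcal K_L$, which proves the first assertion.

Let $\mathcal C$ be closed and let $\alpha<\inf_{\mathcal C}I$. Finitely many relatively open sets of the form $\{\int h\,d\Gamma>\alpha\}$ cover $\mathcal C\cap\mathcal K_L$. Markov's inequality gives
$$\limsup_N\frac1{s_N}\log\mathbb P(\Gamma^N\in\mathcal C)\le\max\{-\alpha,\;C-cL\}.$$
Now let $L\to\infty$ and $\alpha\uparrow\inf_{\mathcal C}I$. ∎

For $\Phi\in\mathcal T$ put
$$h_\Phi(\mu)=-\mathcal L\Phi(\mu)-\int|g_\Phi(\mu,z)|^2\mu(dz).$$
By Assumption 2.1, $h_\Phi$ has the continuity and growth required in the lemma. Take $\Psi=N\Phi(\mu^N)$. Then $\nabla_{z_i}\Psi=D\Phi(\mu^N,z_i)$, and the second derivatives of $\phi$ contribute $O(1/N)$ to each $\nabla_{z_i}^2\Psi$. Thus, uniformly in the configuration,
$$e^{-\Psi}\mathbb L_Ne^\Psi=-Nh_\Phi(\mu^N)+O(1).$$
Since $\Phi$ is bounded, (4.1) implies
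$$\mathbb E\exp\Big\{NT_N\int h_\Phi\,d\Gamma^N\Big\}\le e^{C_\Phi(N+T_N)}.$$
Lemmas 4.1 and 4.2, with $s_N=NT_N$, give the upper bound in Theorem 2.2.

## 5. Lower Bound

Fix $\Gamma$ with $\mathcal I(\Gamma)<\infty$, and let $u$ be admissible for $\Gamma$.

### 5.1. A feedback with large gain

We first replace $P_0$ by a quadratic form that gives little weight to the directions of the noise.

**Lemma 5.1.** *For every $\varepsilon>0$ there are a symmetric positive definite $P$ and a matrix $K$ such that $\|G^{\mathsf T}PG\|\le\varepsilon$ and, in the notation of Assumption 2.2,*
$$\mathbb E\big[e\cdot P\big(a(Z,\mu)-a(Z',\mu')-GKe\big)\big]\le-\tfrac12\mathbb E|e|^2 .\tag{5.1}$$

*Proof.* Let $\Pi$ be the projection onto the range of $G$ that is orthogonal for the inner product defined by $P_0$. Write $\Pi=GJ$. For $\delta\in(0,1)$ and $\lambda>0$ set
$$P=P_0(I-\Pi)+\delta P_0\Pi,\qquad K=K_0+\lambda J .$$
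The matrix $P$ is symmetric positive definite, and $G^{\mathsf T}PG=\delta\,G^{\mathsf T}P_0G$. Fix $\delta$ so that this has norm at most $\varepsilon$.

Let $\xi=a(Z,\mu)-a(Z',\mu')-GK_0e$. Since $\mathcal W_1(\mu,\mu')\le\mathbb E|e|$, we have $\mathbb E|\xi|^2\le C\,\mathbb E|e|^2$. The left side of (5.1) equals
$$\mathbb E[e\cdot P_0\xi]-(1-\delta)\,\mathbb E[\Pi e\cdot P_0\xi]-\lambda\delta\,\mathbb E[\Pi e\cdot P_0\Pi e].$$
The first term is at most $-\mathbb E|e|^2$. The second is at most $\frac12\mathbb E|e|^2+C\,\mathbb E|\Pi e|^2$. For large $\lambda$, the third absorbs $C\,\mathbb E|\Pi e|^2$. ∎

### 5.2. Construction of the tracking controls

Choose $S_N\to\infty$ with $S_N/T_N\to0$. Take the system of Lemma 3.2 on $[0,S_N]$. Conditionally on its measure path $(\mu_t)$, let $(\bar Z_i,B_i)$, $1\le i\le N$, be independent copies of $(Z,B)$.

Repeat this construction independently on successive intervals of length $S_N$, and concatenate the Brownian increments. The processes $\mu_t$ and $\bar Z_i$ may jump at multiples of $S_N$. We include the whole path $(\mu_t)$ in the initial $\sigma$-field.

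For every $t$, the law of $\mu_t$ is $\Gamma$, and the $\bar Z_i(t)$ are conditionally independent with law $\mu_t$. Let $\bar\mu^N_t$ be their empirical measure. Then
$$\omega_N=\mathbb E\,\mathcal W_1^2(\bar\mu^N_t,\mu_t)$$
does not depend on $t$ or on $S_N$. Given $\mu_t=\mu\in\mathcal P_2$, the corresponding conditional expectation tends to zero by the law of large numbers, and it is at most $4m_2(\mu)$. Hence $\omega_N\to0$.

Let $\tilde Z(0)$ be independent of these objects and have the law of $Z(0)$. Write $e_i=\tilde Z_i-\bar Z_i$, and let $\tilde\mu^N$ be the empirical measure of the $\tilde Z_i$. Set
$$\bar f_i=f(\bar Z_i,\mu_t),\qquad\bar\sigma_i=\sigma(\bar Z_i,\mu_t),\qquad\bar u_i=u(\mu_t,\bar Z_i),$$
and let $\tilde f_i,\tilde\sigma_i$ be the values of $f,\sigma$ at $(\tilde Z_i,\tilde\mu^N_t)$. With $K$ from Lemma 5.1, define $\tilde Z$ by
$$d\tilde Z_i=\big[a(\tilde Z_i,\tilde\mu^N_t)+G(\bar f_i+\bar\sigma_i\bar u_i-Ke_i)\big]dt+\sqrt2\,G\tilde\sigma_i\,dB_i .\tag{5.2}$$
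The coefficients are Lipschitz in $\tilde Z$, and the inhomogeneous terms are square integrable. Thus (5.2) has a unique square integrable solution.

Equation (5.2) is (2.1) with the additional drift $G\tilde\sigma_iU_i$, where
$$U_i=\tilde\sigma_i^{-1}\big(\bar f_i-\tilde f_i+\bar\sigma_i\bar u_i-Ke_i\big).\tag{5.3}$$

### 5.3. Stabilization

Let $y(t)=N^{-1}\sum_i\mathbb E|e_i(t)|^2$.

**Lemma 5.2.** *If $\varepsilon$ in Lemma 5.1 is small enough, then for all large $N$,*
$$\frac1{T_N}\int_0^{T_N}y(t)\,dt\le C\Big(\frac1{S_N}+\omega_N\Big).\tag{5.4}$$
*If $a$ does not depend on $\mu$ and $\sigma$ is constant, then $\omega_N$ can be omitted, and $K$ and $C$ can be chosen independently of $f$, $\sigma$ and $u$.*

*Proof.* Between multiples of $S_N$,
$$de_i=\big[a(\tilde Z_i,\tilde\mu_t^N)-a(\bar Z_i,\mu_t)-GKe_i\big]dt+\sqrt2\,G(\tilde\sigma_i-\bar\sigma_i)\,dB_i .$$
We also have
$$\mathcal W_1(\tilde\mu^N_t,\mu_t)\le\frac1N\sum_i|e_i|+\mathcal W_1(\bar\mu^N_t,\mu_t).\tag{5.5}$$

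Let $p(t)=N^{-1}\sum_i\mathbb E[e_i\cdot Pe_i]$. For each sample point, apply (5.1) to the pair $(\tilde Z_i,\bar Z_i)$ with $i$ uniformly distributed. Replacing $\bar\mu_t^N$ by $\mu_t$ in $a$ causes an error of at most $C\mathcal W_1(\bar\mu^N_t,\mu_t)$. Itô's formula and (5.5) give
$$p'\le-y+C_P\sqrt{y\,\omega_N}+C_\sigma\varepsilon\,(y+\omega_N).$$
The constant $C_\sigma$ depends only on $k$ and on the Lipschitz constant of $\sigma$. Choose $\varepsilon$ with $C_\sigma\varepsilon\le\frac14$. Young's inequality yields
$$p'\le-\tfrac12y+C\omega_N\le-cp+C\omega_N .\tag{5.6}$$

Let $p_j$ be the value of $p$ at the start of the $j$th interval. Each jump of $\bar Z_i$ has second moment at most $4M(\Gamma)$. Therefore
$$p_{j+1}\le2\big(e^{-cS_N}p_j+C\omega_N\big)+CM(\Gamma).$$
Assumption 2.3(b) and Jensen's inequality bound $p_0$. It follows that $\sup_jp_j\le C$ for large $N$. Integrating the first inequality in (5.6) over each interval and summing proves (5.4).

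In the special case, the equation for $e_i$ has no noise, and (5.1) gives $p'\le-y$ directly. ∎

### 5.4. Convergence of the occupation measure and the costs

Let $\tilde\Gamma^N$ be the occupation measure of $\tilde\mu^N$ on $[0,T_N]$.

**Proposition 5.3.** *We have $\tilde\Gamma^N\to\Gamma$ in probability, and*
$$\frac1{NT_N}\sum_i\mathbb E\int_0^{T_N}|U_i|^2dt\to\|u\|_\Gamma^2 .$$

*Proof.* Enlarge the probability space by an independent uniform time $t\in[0,T_N]$ and an independent uniform index $i$. On this space $(\mu_t,\bar Z_i(t))$ has law $\hat\Gamma$ for every $N$. By (5.4) and (5.5),
$$|e_i(t)|+\mathcal W_1(\tilde\mu^N_t,\mu_t)\to0\quad\text{in }L^2 .\tag{5.7}$$

Let $h$ be bounded and Lipschitz for the bounded Lipschitz metric on $\mathcal P(\mathbb R^n)$. The averages of $h(\mu_t)$ over successive intervals are independent and bounded, with mean $\int h\,d\Gamma$. The number of intervals tends to infinity. Chebyshev's inequality and (5.7) therefore give $\int h\,d\tilde\Gamma^N\to\int h\,d\Gamma$ in probability. A countable family of such $h$ determines convergence, so the first assertion follows.

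The measure $\hat\Gamma$ is tight on $\mathcal P_1\times\mathbb R^n$. Continuity and (5.7) imply that $\bar f_i-\tilde f_i\to0$ and $\tilde\sigma_i^{-1}\bar\sigma_i\to I$ in probability. The variables $|\bar f_i-\tilde f_i|^2$ are uniformly integrable, by linear growth, (5.7) and $M(\Gamma)<\infty$. The matrices $\tilde\sigma_i^{-1}\bar\sigma_i$ are bounded, and $\bar u_i$ has a fixed square integrable law. By (5.3), $U_i-\bar u_i\to0$ in $L^2$, which proves the second assertion. ∎

### 5.5. Completion of the lower bound

Let $\mathbb P_N$ and $\mathbb Q_N$ be the laws of $Z$ and $\tilde Z$ on $[0,T_N]$. They have the same initial distribution. Girsanov's theorem, with localization and uniqueness in law for (2.1), bounds the relative entropy:
$$R(\mathbb Q_N\,\|\,\mathbb P_N)\le\frac14\sum_i\mathbb E\int_0^{T_N}|U_i|^2dt .$$
For an open set $\mathcal O\ni\Gamma$, the entropy inequality gives
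$$\log\mathbb P(\Gamma^N\in\mathcal O)\ge-\frac{R(\mathbb Q_N\,\|\,\mathbb P_N)+\log2}{\mathbb P(\tilde\Gamma^N\in\mathcal O)} .\tag{5.8}$$
Take $u=u_\Gamma$. By Proposition 5.3 and Lemma 3.1,
$$\liminf_N\frac1{NT_N}\log\mathbb P(\Gamma^N\in\mathcal O)\ge-\tfrac14\|u_\Gamma\|_\Gamma^2=-\mathcal I(\Gamma).$$
This proves the lower bound.

## 6. Compactness of the level sets

Apply the lower bound to the open set $\mathcal X\setminus\mathcal K_L$ and compare it with (4.2). This gives
$$\inf_{\mathcal X\setminus\mathcal K_L}\mathcal I\ge cL-C.$$
Each sublevel set of $\mathcal I$ is therefore contained in some $\mathcal K_L$. It is closed by Lemma 4.2, and hence compact. This completes the proof of Theorem 2.2. ∎

## 7. The kinetic Langevin system

We now consider (1.1) under Assumption 2.4.

Let $\mathcal A$ be the linear span of the fields $\Phi(\mu)\psi(z)$, with $\Phi\in\mathcal T$ and $\psi\in C_c^\infty(\mathbb R^{2d};\mathbb R^d)$. This space is dense in $L^2(\hat\Gamma)$ for every $\Gamma$. For $\psi\in\mathcal A$ define the bounded continuous function
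$$\mathfrak f_\psi(\mu)=\int\big(2v\cdot\psi-2\nabla_v\cdot\psi-|\psi|^2\big)(\mu,z)\,\mu(dz).$$
If $M(\Gamma)<\infty$, then
$$\int\mathfrak f\,d\Gamma=\sup_{\psi\in\mathcal A}\int\mathfrak f_\psi\,d\Gamma .\tag{7.1}$$
Indeed, $\mathfrak f_\psi\le\mathfrak f$. If the supremum is finite, the Riesz theorem gives $s\in L^2(\hat\Gamma)$ with $\int\nabla_v\cdot\psi\,d\hat\Gamma=-\langle s,\psi\rangle_\Gamma$ for all $\psi\in\mathcal A$. Hence $\nabla_v\mu=s(\mu,\cdot)\mu$ for $\Gamma$-almost every $\mu$, and both sides of (7.1) equal $\|v+s\|_\Gamma^2$.

In that case, integration by parts gives
$$\int\mathcal L\Phi\,d\Gamma=\int\mathcal L_0\Phi\,d\Gamma-\gamma\langle v+s,D_v\Phi\rangle_\Gamma .$$
Since $g_\Phi=\sqrt\gamma D_v\Phi$, a field $u$ is admissible if and only if
$$w=\sqrt\gamma\,u-\gamma(v+s)\tag{7.2}$$
satisfies
$$\int\mathcal L_0\Phi\,d\Gamma+\langle w,D_v\Phi\rangle_\Gamma=0\qquad\text{for all }\Phi\in\mathcal T .\tag{7.3}$$
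As in Lemma 3.1, $\mathcal D(\Gamma)$ is the infimum of $\|w\|_\Gamma^2$ over solutions of (7.3).

### 7.1. An orthogonality relation

**Proposition 7.1.** *Let $M(\Gamma)<\infty$ and let $u$ be admissible. Then $\int\mathfrak f\,d\Gamma<\infty$, and the field $w$ in (7.2) satisfies $\langle v+s,w\rangle_\Gamma=0$.*

*Proof.* Take the system of Lemma 3.2 on $[0,1]$. With $g=F_\mu-\gamma v+\sqrt\gamma\,u\in L^2(\hat\Gamma)$, its measure path solves
$$\partial_t\mu+\nabla_x\cdot(v\mu)+\nabla_v\cdot(g\mu)=\gamma\Delta_v\mu .\tag{7.4}$$

*Step 1: the regularized entropy.* Let $\kappa_\delta$ be the centered Gaussian density on $\mathbb R^{2d}$ with covariance $\delta^2I$. For each $\mu$ set
$$\rho=\kappa_\delta*\mu,\qquad r_\delta=\nabla_x\log\rho,\qquad s_\delta=\nabla_v\log\rho,\qquad g_\delta=\frac{\kappa_\delta*(g\mu)}{\rho}.$$
Let $(\mu,Z)$ have law $\hat\Gamma$, let $\xi$ be an independent standard Gaussian vector, and put $Z_\delta=Z+\delta\xi$. Inside expectations, the regularized fields are evaluated at $(\mu,Z_\delta)$. Then
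$$g_\delta=\mathbb E[g(\mu,Z)\mid\mu,Z_\delta],\qquad(r_\delta,s_\delta)=-\delta^{-1}\mathbb E[\xi\mid\mu,Z_\delta].$$
In particular, $\mathbb E|g_\delta|^2\le\|g\|_\Gamma^2$. For every $\mu$, both $\int|r_\delta|^2\rho$ and $\int|s_\delta|^2\rho$ are at most $d/\delta^2$.

The Gaussian kernel satisfies $\kappa_\delta*(v\mu)=v\rho+\delta^2\nabla_v\rho$. Convolving (7.4) therefore gives
$$\partial_t\rho+\nabla_x\cdot\big(\rho\,(v+\delta^2s_\delta)\big)+\nabla_v\cdot\big(\rho\,(g_\delta-\gamma s_\delta)\big)=0 .$$
Almost surely, the velocity field in this continuity equation belongs to $L^2(\rho_t\,dz\,dt)$, and the Fisher information of $\rho_t$ is bounded. Along such a curve the entropy is absolutely continuous, and its derivative is the integral of the velocity field against $\nabla\rho_t$ [1, §10.1.2 and Theorem 10.4.6]. Since $\int v\cdot\nabla_x\rho=0$,
$$\frac d{dt}\int\rho\log\rho=\int\big(\delta^2s_\delta\cdot r_\delta+g_\delta\cdot s_\delta-\gamma|s_\delta|^2\big)\rho .$$

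We have $|\int\rho\log\rho|\le C_\delta(1+m_2(\mu))$, and every $\mu_t$ has law $\Gamma$. Integrating in time and taking expectations yields
$$\gamma\,\mathbb E|s_\delta|^2=\mathbb E[g_\delta\cdot s_\delta]+\delta^2\,\mathbb E[s_\delta\cdot r_\delta].\tag{7.5}$$
The last term has absolute value at most $\delta\sqrt d\,(\mathbb E|s_\delta|^2)^{1/2}$.

*Step 2: removing the regularization.* From (7.5),
$$\gamma\,(\mathbb E|s_\delta|^2)^{1/2}\le\|g\|_\Gamma+\delta\sqrt d .$$
Lower semicontinuity of $\mathfrak f$ and Fatou's lemma give $\int\mathfrak f\,d\Gamma<\infty$. Thus $s$ exists, and $s_\delta=\mathbb E[s(\mu,Z)\mid\mu,Z_\delta]$.

For every $h\in L^2(\hat\Gamma)$ we have $\mathbb E[h(\mu,Z)\mid\mu,Z_\delta]\to h(\mu,Z)$ in $L^2$. For bounded continuous $h$ this follows by comparison with $h(\mu,Z_\delta)$. The general case follows by density, since conditional expectation is a contraction. Letting $\delta\to0$ in (7.5) gives
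$$\langle g-\gamma s,s\rangle_\Gamma=0 .$$
Now $g-\gamma s=F_\mu+w$. Since $F_\mu$ does not depend on $v$, integration by parts with a cutoff gives $\langle F_\mu,s\rangle_\Gamma=0$. Hence $\langle w,s\rangle_\Gamma=0$.

*Step 3: the energy.* Equation (7.4) can now be written as
$$\partial_t\mu+\nabla_x\cdot(v\mu)+\nabla_v\cdot\big((F_\mu+w)\mu\big)=0 .\tag{7.6}$$
Let
$$\mathcal E(\mu)=\int\big(\tfrac12|v|^2+V\big)\,d\mu+\tfrac12\iint W(x-x')\,d\mu\,d\mu.$$
The integrands have Lipschitz gradients, so (7.6) gives $\frac d{dt}\mathcal E(\mu_t)=\int v\cdot w\,d\mu_t$. Also $|\mathcal E|\le C(1+m_2)$. Integrating and taking expectations, we obtain $\langle v,w\rangle_\Gamma=0$. ∎

*Proof of Theorem 2.4.* We may assume that $M(\Gamma)<\infty$. If $\int\mathfrak f\,d\Gamma=\infty$, then no field is admissible by Proposition 7.1, and both sides of (1.3) are infinite.

Otherwise, (7.2) is a bijection between admissible fields and solutions of (7.3). Proposition 7.1 gives
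$$\tfrac14\|u\|_\Gamma^2=\tfrac\gamma4\|v+s\|_\Gamma^2+\tfrac1{4\gamma}\|w\|_\Gamma^2 .$$
Taking the infimum proves (1.3). ∎

### 7.2. Vanishing friction

*Proof of Theorem 2.5.* Write $\gamma=\gamma_N$ and $s_N=N\gamma T_N$, and note that $\gamma T_N\to\infty$. The energy defining $\pi_N$ lies between $c\sum_i|z_i|^2-CN$ and $C\sum_i|z_i|^2+CN$. Hence Assumption 2.3(b) holds, and (4.3) gives the first hypothesis of Lemma 4.2.

*Upper bound.* We verify (4.4) for two families of functions.

First take $\Psi=N\gamma\Phi(\mu^N)$ in (4.1). The test functions have compact support, so $\mathcal L\Phi-\mathcal L_0\Phi=O(\gamma)$ uniformly, and
$$e^{-\Psi}\mathbb L_Ne^\Psi=N\gamma\big(\mathcal L_0\Phi(\mu^N)+O(\gamma)\big).$$
It follows that
$$\mathbb E\exp\Big\{-s_N\int\mathcal L_0\Phi\,d\Gamma^N\Big\}\le\exp\big\{C_\Phi s_N(T_N^{-1}+\gamma)\big\}.$$
Thus (4.4) holds for $h=-\mathcal L_0\Phi$.

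Next fix $\psi\in\mathcal A$, and put $\psi_i=\psi(\mu^N,z_i)$. Differentiating through $\mu^N$ changes each $\nabla_{v_i}\cdot\psi_i$ by $O(1/N)$. For $\zeta\in C_c^\infty(\mathbb R^{2dN})$ with $\int\zeta^2d\pi_N=1$, Gaussian integration by parts in the velocities gives
$$\begin{aligned}\frac N4\int\mathfrak f_\psi(\mu^N)\,\zeta^2d\pi_N&\le\sum_i\int\Big(\zeta\,\psi_i\cdot\nabla_{v_i}\zeta-\tfrac14|\psi_i|^2\zeta^2\Big)d\pi_N+C_\psi\\&\le\sum_i\int|\nabla_{v_i}\zeta|^2d\pi_N+C_\psi .\end{aligned}$$
The Hamiltonian part of $\mathbb L_N$ is antisymmetric in $L^2(\pi_N)$, so
$$\int\zeta\,\mathbb L_N\zeta\,d\pi_N=-\gamma\sum_i\int|\nabla_{v_i}\zeta|^2d\pi_N.$$
Consequently $\mathbb L_N+\frac{N\gamma}4\mathfrak f_\psi(\mu^N)-C_\psi\gamma$ is dissipative on $C_c^\infty$.

For smooth potentials, $C_c^\infty$ is a core for $\mathbb L_N$ in $L^2(\pi_N)$ [15, §5.2]. The Feynman–Kac semigroup with the bounded potential $\frac{N\gamma}4\mathfrak f_\psi$ therefore has norm at most $e^{C_\psi\gamma t}$. Since the initial law is $\pi_N$,
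$$\mathbb E\exp\Big\{\frac{s_N}4\int\mathfrak f_\psi\,d\Gamma^N\Big\}\le e^{C_\psi s_N/N}.$$
Thus (4.4) also holds for $h=\mathfrak f_\psi/4$.

The supremum of $\int h\,d\Gamma$ over the first family is zero if $\Gamma$ is Vlasov-invariant and infinite otherwise. By (7.1), the supremum over the second is $\frac14\int\mathfrak f\,d\Gamma$. Lemma 4.2 gives the upper bound with $\mathcal J$.

*Lower bound.* Let $\mathcal J(\Gamma)<\infty$. Then $w=0$ solves (7.3), so $u=\sqrt\gamma\,(v+s)$ is admissible for each $\gamma$. Use the construction of Section 5.2 with this $u$, and choose $S_N$ so that
$$\gamma^2S_N\to\infty,\qquad S_N/T_N\to0.$$
The last assertion of Lemma 5.2 gives $T_N^{-1}\int_0^{T_N}y\,dt\le C/S_N$, uniformly in $\gamma$. The first part of the proof of Proposition 5.3 applies unchanged and shows that $\tilde\Gamma^N\to\Gamma$ in probability.

By (5.3) and the Lipschitz continuity of the forces,
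$$\sqrt\gamma\,|U_i-\bar u_i|\le C|e_i|+\frac CN\sum_j|e_j|+\big|F_{\bar\mu^N_t}(\bar X_i)-F_{\mu_t}(\bar X_i)\big| .$$
Given $\mu_t$ and $\bar Z_i$, the terms with $j\ne i$ in the last difference are independent and centered. Its second moment is therefore at most $C(1+M(\Gamma))/N$. Hence
$$\frac1{NT_N}\sum_i\mathbb E\int_0^{T_N}|U_i-\bar u_i|^2dt\le\frac C\gamma\Big(\frac1{S_N}+\frac1N\Big)=o(\gamma).$$
Since $\mathbb E|\bar u_i|^2=\gamma\int\mathfrak f\,d\Gamma$, we obtain $R(\mathbb Q_N\,\|\,\mathbb P_N)\le s_N(\mathcal J(\Gamma)+o(1))$. The lower bound follows from (5.8).

The sublevel sets of $\mathcal J$ are compact by the argument of Section 6, with (4.3) in place of (4.2). ∎

## 8. An explicit example with harmonic confinement

Let $V(x)=\frac\kappa2|x|^2$ with $\kappa>0$, and let $W$ be any potential allowed by Assumption 2.4. Write $q_\mu=\int x\,d\mu$ and $p_\mu=\int v\,d\mu$. For $r>0$, we compute the least cost of a prescribed mean square displacement of the center of mass,
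$$J(r)=\inf\Big\{\mathcal I(\Gamma):\int|q_\mu|^2\,\Gamma(d\mu)=r\Big\}.$$

**Proposition 8.1.** *The infimum is attained, and*
$$J(r)=\begin{cases}\dfrac{\kappa^2r}{4\gamma},&\gamma^2\ge2\kappa,\\[2mm] \dfrac{\gamma(4\kappa-\gamma^2)\,r}{16},&\gamma^2<2\kappa.\end{cases}$$
*Every minimizer satisfies $\int|p_\mu|^2d\Gamma=(\kappa-\gamma^2/2)_+\,r$.*

*Proof.* Let $\Gamma$ satisfy the constraint, with $\mathcal I(\Gamma)<\infty$. Let $w$ correspond to $u_\Gamma$, and put $\bar w=\int w\,d\mu$. Since $\nabla W$ is odd, (7.6) gives
$$\dot q=p,\qquad\dot p=-\kappa q+\bar w .\tag{8.1}$$
The mean of $q\cdot p$ is constant in time, so
$$\int q\cdot\bar w\,d\Gamma=\kappa\int|q|^2d\Gamma-\int|p|^2d\Gamma .\tag{8.2}$$
Define $\omega\ge0$ by $\int|p|^2d\Gamma=\omega^2r$. The Cauchy–Schwarz inequality in (8.2) gives $\|w\|_\Gamma^2\ge(\kappa-\omega^2)^2r$. Since $\int s\,d\mu=0$, we also have $\mathfrak f(\mu)\ge|p_\mu|^2$. By Theorem 2.4,
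$$\mathcal I(\Gamma)\ge\frac r{4\gamma}\big[\gamma^2\omega^2+(\kappa-\omega^2)^2\big].\tag{8.3}$$
The right side has its unique minimum at $\omega^2=(\kappa-\gamma^2/2)_+$, with the stated value.

To attain it, take a zero $\Gamma_0$ of $\mathcal I$, which exists by Theorem 2.2. For $\Gamma_0$ we have $w=0$ and $\mathfrak f=0$ almost surely. Thus $p=0$, and then $q=0$ by (8.2).

Translate the associated measure path in phase space by $(q(t),\dot q(t))$, where
$$q(t)=\sqrt{2r}\cos(\omega t+\theta)\,\mathbf e .$$
Here $\mathbf e$ is a unit vector, and $\theta$ is independent and uniform on $[0,2\pi]$. The translated path has a law $\Gamma$ that does not depend on time. It solves (7.6) with $w=(\kappa-\omega^2)q_\mu$, and along it $\mathfrak f=|\dot q|^2$. Hence equality holds in (8.3). ∎

For $\gamma^2<2\kappa$, the minimizer just constructed has $p_\mu\ne0$ for $\Gamma$-almost every $\mu$. By (8.1), no such profile can be held fixed at finite cost, so $\mathcal I(\delta_\mu)=\infty$. The optimal fluctuation is thus a sustained collective oscillation, and its cost cannot be obtained by averaging the costs of static profiles.
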